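\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\ii}{\mathrm i}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Uniqueness in law for L\'evy processes glued along polyhedral interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Bass and Pardoux from 1987 states that a non-degenerate diffusion is unique in law if its coefficients are constant on each piece of a partition of space into polyhedra. We solve the corresponding problem for processes with jumps. A process that follows a different L\'evy process in each polyhedron is shown to exist and to be unique in law, in every dimension, under a non-degeneracy condition at small times. The L\'evy measures may be singular, and the order of the generator may change between polyhedra. In particular, the martingale problem for $-(-\Delta)^{\alpha(x)/2}$ is well posed for every such piecewise constant $\alpha$ with values in $(0,2]$. For two half-spaces and arbitrary L\'evy processes we find a necessary and sufficient condition for uniqueness. The main tool is a family of clocks, one for each spatial scale, under which pieces of different order move at comparable speeds.
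\end{abstract}
\maketitle

\section{Introduction}
Whether a Markov process is determined by its local characteristics is the basic question behind the martingale problem of Stroock and Varadhan \cite{SV}. For uniformly elliptic diffusions the answer is positive if the coefficients are continuous. For measurable coefficients it can be negative from dimension three on \cite{Nad}. Between these results lies the theorem of Bass and Pardoux \cite{BP}: uniqueness holds in every dimension if the coefficients are constant on each of finitely many polyhedra. It is this theorem that makes rank-based diffusions well defined, see for instance \cite{IKS}. For processes with jumps much less is known.\smallskip

The general uniqueness theorems for jump processes ask for continuity in the space variable. For systems of equations driven by independent stable processes we refer to Bass and Chen \cite{BC}. For the stable-like operator $-(-\Delta)^{\alpha(x)/2}$, Bass \cite{Bass88} needs $\alpha$ to be Dini continuous, and the parametrix method \cite{KKS} works with H\"older conditions. The survey \cite[Section 5]{Bass04} asks for a uniqueness theorem for operators of variable order under simple hypotheses. For discontinuous characteristics most results concern existence. Imkeller and Willrich \cite{IW} solve the martingale problem on the line for L\'evy processes glued at thresholds and for discontinuous indices $\alpha$, see also K\"uhn \cite{Kuhn}. Noba and Yano \cite{NY} glue two spectrally negative processes by excursion theory. Uniqueness is known for certain one-dimensional equations \cite{KL,XZZ}, and for systems in which the jumps can be inserted one at a time into a diffusion \cite{Shk}. To our knowledge it has been open even for the stable-like operator on the line with one index on each half-line.\smallskip

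This article proves the Bass--Pardoux theorem for processes with jumps. No relation is assumed between the L\'evy processes in different polyhedra: a Brownian motion, an isotropic Cauchy process and a vector of independent symmetric $1/2$-stable processes may all meet at one corner. Such a process is not self-similar, even locally. We replace self-similarity by a rescaling of space combined with a time change that depends on the current polyhedron, and use it to show that there is only one way to leave a corner.

\subsection{Organisation of the paper}
Section \ref{sec:main} contains the two theorems and some examples. Section \ref{sec:clocks} treats existence and localisation, and introduces the clocks. The case of one interface, Theorem \ref{thm:1}, is proved in Section \ref{sec:one}. Section \ref{sec:corner} studies the entrance from a corner and proves Theorem \ref{thm:2}.

\section{Main results}\label{sec:main}
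Let $\Gamma$ be a union of finitely many affine hyperplanes in $\R^d$. The components $D_i$, $i\in I$, of $\R^d\setminus\Gamma$ are called \emph{cells}. Up to boundaries, every finite partition into polyhedra has a refinement of this form. To each cell we attach a L\'evy process $\xi^i$ in $\R^d$, with L\'evy measure $\Pi_i$, generator $L_i$ and exponent $\Psi_i$, so that $\E[e^{\ii u\cdot\xi^i_t}]=e^{-t\Psi_i(u)}$. We call these data a \emph{model}.

The operator of interest is
\begin{equation}\label{eq:L}
Lf(x)=L_{\iota(x)}f(x),\qquad f\in C_b^2(\R^d),
\end{equation}
where $\iota\colon\R^d\to I$ is any Borel map with $x\in\overline D_{\iota(x)}$ for all $x$. We prove uniqueness in a larger class of processes, in which any mixture of the adjacent generators may be used on $\Gamma$.

\begin{definition}\label{def:sol}
A \emph{solution} started at $x$ is an adapted pair $(X,A)$ on a filtered probability space with the usual conditions. Here $X$ is c\`adl\`ag with $X_0=x$, the processes $A^i$, $i\in I$, are continuous and non-decreasing with $A^i_0=0$ and $\sum_iA^i_t=t$, and
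\begin{itemize}
\item[(i)] $f(X_t)-\sum_i\int_0^tL_if(X_s)\,dA^i_s$ is a martingale for every $f\in C^2_b(\R^d)$;
\item[(ii)] $\int_0^\infty\ind{X_s\notin\overline D_i}\,dA^i_s=0$ for every $i$.
\end{itemize}
The model is \emph{well posed} if for every $x$ a solution exists and the law of $(X,A)$ is unique.
\end{definition}

Every solution of the martingale problem for \eqref{eq:L} is a solution in this sense, with $A^i_t=\int_0^t\ind{\iota(X_s)=i}\,ds$.

\subsection{A single interface}
Suppose first that $\Gamma=\{x_1=0\}$, with cells $D_\pm=\{\pm x_1>0\}$ and arbitrary L\'evy processes $\xi^\pm$. The relevant condition says that one of them can cross the interface at once:
\begin{itemize}
\item[(R)] Almost surely the first coordinate of $\xi^-$ enters $(0,\infty)$ immediately, or almost surely the first coordinate of $\xi^+$ enters $(-\infty,0)$ immediately.
\end{itemize}

\begin{theorem}[Two half-spaces]\label{thm:1}
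The model with one hyperplane is well posed if and only if \textup{(R)} holds.
\end{theorem}

The proof also gives the resolvent explicitly, see \eqref{eq:resolvent}.

\subsection{Polyhedral partitions}
For general $\Gamma$ we use two conditions on a L\'evy process $\xi$ with exponent $\Psi$.
\begin{itemize}
\item[(H1)] There are $\alpha,C,R>0$ such that $0<|\Psi(u)|\le C(|u|/|v|)^\alpha\re\Psi(v)$ whenever $R\le|u|\le|v|$.
\item[(H2)] $\liminf_{t\downarrow0}\inf_{|\theta|=1}\P(\theta\cdot\xi_t>0)>0$.
\end{itemize}
Condition (H1) is a weak lower scaling condition. It also makes the small-time fluctuations comparable in all directions and prevents the drift from dominating them. For symmetric processes, (H2) follows from (H1).

\begin{theorem}[Polyhedral partitions]\label{thm:2}
If every $\xi^i$ satisfies \textup{(H1)} and \textup{(H2)}, then the model is well posed. The process $X$ is a Feller process and spends zero Lebesgue time in $\Gamma$. Consequently the martingale problem for \eqref{eq:L} has exactly one solution from each starting point, and this solution does not depend on the values of $\iota$ on $\Gamma$.
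\end{theorem}

By Proposition \ref{prop:exist} below, the Euler scheme converges to this process, and so do the processes obtained by mixing the generators in a shrinking neighbourhood of $\Gamma$. Example \ref{ex:line} shows that (H2) cannot be omitted. We do not claim that (H1) is necessary, and curved interfaces are not treated.

\subsection{Techniques used for the proofs}
Theorem \ref{thm:1} is proved by Wiener--Hopf factorisation, which Kemperman \cite{Kem} applied to oscillating random walks. In continuous time the factorisation leaves a free constant, and we determine it from positivity.

Theorem \ref{thm:2} is proved by induction on the codimension of the faces. As in \cite{BP}, and in the work of Taylor and Williams \cite{TW} and Costantini and Kurtz \cite{CK} on reflecting diffusions, the induction step is reduced to a ratio limit theorem for the process killed at a corner. Jumps cause two new difficulties.

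The first is the lack of a common time scale. Suppose that the cells are cones and that $\xi^i$ is strictly $\alpha_i$-stable. If the indices differ, then $X$ is not self-similar. However, $X/r$ is again a solution when it is run with the clock $\sum_ir^{-\alpha_i}A^i$. An invariance of this kind, a map of space combined with a state-dependent time change, is used by Baguley, D\"oring and Shi \cite{BDS} to study the entrance of time-changed L\'evy processes from infinity. The clocks $\Lambda^r$ of Section \ref{sec:clocks} are a version that does not need exact scaling.

The second difficulty is that the process conditioned to escape from the corner might skip many scales in one jump. Proposition \ref{prop:gap} rules this out by showing that the expected time spent in each cell grows geometrically from scale to scale.

The exit estimates go back to Pruitt \cite{Pru}, see also \cite{BSW}. Bounding an exit time by an exit probability is a familiar step in boundary Harnack inequalities \cite{BKK}. Lemma \ref{lem:osc} is a form of the oscillation argument of \cite{BL,BK}.

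\subsection{Examples and connections with previous results}
\begin{example}[Stable behaviour at small times]\label{ex:doa}
Suppose that $t^{-1/\alpha}\xi_t$ converges in law as $t\downarrow0$, and that the limit charges every open half-space $\{\theta\cdot y>0\}$. Then $\lambda^{-\alpha}\Psi(\lambda\theta)$ converges as $\lambda\to\infty$, uniformly on the unit sphere, to a function with positive real part. This gives (H1), and (H2) follows from the portmanteau theorem. The example includes every L\'evy process with a non-degenerate Gaussian part, every non-degenerate stable process of index $\alpha>1$ with any drift, and every strictly stable process without a monotone projection.
\end{example}

\begin{example}[Diffusions]
If every $\xi^i$ is a non-degenerate Brownian motion, Theorem \ref{thm:2} gives the result of \cite{BP}.
\end{example}

\begin{example}[Stable-like processes]
With $\Psi_i(u)=|u|^{\alpha_i}$, the martingale problem for $-(-\Delta)^{\alpha_{\iota(x)}/2}$ is well posed for all $d$ and all $\alpha_i\in(0,2]$. Compare the continuity assumption in \cite{Bass88} and the existence results in \cite{IW,Kuhn}.
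\end{example}

\begin{example}[Stable equations]
Let $\xi$ be a non-degenerate symmetric $\alpha$-stable process, for instance one with independent coordinates as in \cite{BC}. Let $\sigma_i$ be invertible matrices and $b_i$ vectors, with $b_i=0$ if $\alpha<1$. Then
\[
dX_t=\sigma_{\iota(X_{t-})}\,d\xi_t+b_{\iota(X_t)}\,dt
\]
has a weak solution, and it is unique in law.
\end{example}

\begin{example}[Rank-based particle systems]
Let $\Gamma=\bigcup_{j\ne l}\{x_j=x_l\}$. Let the particle of rank $j$ be driven by a non-monotone strictly $\alpha$-stable process, the driving processes being independent. Scale and skewness may depend on $j$, and for $\alpha>1$ a drift depending on $j$ may be added. The system is unique in law for all times, whether or not several particles collide. Compare \cite{Shk}.
\end{example}

\begin{example}[Two L\'evy processes on the line]\label{ex:line}
Condition (R) holds if one of $\xi^\pm$ has unbounded variation. In that case the gluing problems of \cite{IW,NY} with one threshold have at most one solution. Condition (R) fails if $\xi^+$ and $-\xi^-$ are stable subordinators, although (H1) holds. It also fails for $\xi^\pm_t=\xi_t\pm t$ with $\xi$ symmetric stable of index $\alpha<1$.
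\end{example}

\section{Glued L\'evy processes and their clocks}\label{sec:clocks}
Constants $c,C\in(0,\infty)$ depend only on the model unless stated otherwise, and may change from line to line. Balls $B(y,r)$ are open.

\subsection{Preliminaries: martingale problems}\label{sec:prelim}
By \cite[Theorem II.2.42]{JS}, Definition \ref{def:sol}(i) says that $X$ is a semimartingale whose characteristics are obtained by integrating the triplet of $\xi^i$ against $dA^i$ and summing over $i$. In particular $X$ is quasi-left-continuous. We use three standard operations; for the first two see \cite[Chapter 6]{SV} or \cite[Chapter 4]{EK}.

\emph{Conditioning.} Let $\sigma$ be a stopping time. On $\{\sigma<\infty\}$, the conditional law of $(X_{\sigma+\cdot},A_{\sigma+\cdot}-A_\sigma)$ given $\mathcal F_\sigma$ is almost surely the law of a solution started at $X_\sigma$.

\emph{Pasting.} A pair that satisfies Definition \ref{def:sol} up to a stopping time can be continued to a solution, using any Borel family of solution laws indexed by the starting point.

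\emph{Adding coordinates.} The process $(X,A)$ in $\R^d\times\R^I$ is itself the first component of a solution, for the cells $D_i\times\R^I$ and the L\'evy processes $(\xi^i_t,te_i)$, where $(e_i)$ is the standard basis of $\R^I$. For a class of models closed under this operation, it is therefore enough to prove uniqueness of the law of $X$.

For $r>0$ define
\[
h_i(r)=\sup_{|u|\le1/r}|\Psi_i(u)|,\qquad \Lambda^r_t=\sum_ih_i(r)A^i_t .
\]
We call $\Lambda^r$ the \emph{clock at scale $r$}. The function $h_i$ decreases to $0$ as $r\to\infty$, and $h_i(r)\le4h_i(2r)$ because $|\Psi_i|^{1/2}$ is subadditive. The size of a L\'evy triplet is bounded by a dimensional constant times the supremum of the modulus of its exponent on the unit ball. Applied to $\xi^i/r$, this gives
\[
\Pi_i(|y|\ge r)\le Ch_i(r),\qquad
\|L_if\|_\infty\le Ch_i(r)\bigl(\|f\|_\infty+r\|\nabla f\|_\infty+r^2\|\nabla^2f\|_\infty\bigr).
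\]
Take a smooth $f$ with values in $[0,1]$ that vanishes at $x$ and equals $1$ outside $B(x,r/2)$, and stop when $X$ leaves this ball. For every finite stopping time $\sigma$ we obtain
\begin{equation}\label{eq:max}
\P\Bigl(\sup_{t\le\sigma}|X_t-x|\ge r\Bigr)\le C\,\E[\Lambda^r_\sigma].
\end{equation}
Definition \ref{def:sol}(ii) was not used here.

\subsection{Existence and localisation}
\begin{proposition}\label{prop:exist}
Let $(X^n,A^n)$ satisfy Definition \ref{def:sol} except for \textup{(ii)}, with starting points $x_n\to x$. Suppose that
\[
\E\int_0^t\bigl(1\wedge\dist(X^n_s,D_i)\bigr)\,dA^{n,i}_s\to0\qquad\text{for all $t$ and $i$.}
\]
Then the sequence is tight, and each limit point is a solution started at $x$. Every model has a Borel family of solution laws. In a well posed model, $X$ is a Feller process.
\end{proposition}

\begin{proof}
By conditioning and \eqref{eq:max}, the probability that $X^n$ moves by $r$ within time $\delta$ after a bounded stopping time is at most $C\delta\max_ih_i(r)$. Aldous' criterion gives tightness of $X^n$, and the $A^{n,i}$ are $1$-Lipschitz. For $g\in C_b(\R^d)$, the functional $\int_0^tg(X_s)\,dA^i_s$ is continuous on pairs of a c\`adl\`ag path and a $1$-Lipschitz path. Taking $g=L_if$ and $g=1\wedge\dist(\cdot,D_i)$ shows that every limit point satisfies (i) and (ii).

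The Euler scheme follows on $[j/n,(j+1)/n]$ an independent copy of $\xi^i$, with $i=\iota(X^n_{j/n})$. It satisfies the assumptions by \eqref{eq:max}, so solutions exist. The first part also shows that the set of solution laws is compact and upper semicontinuous in $x$. Hence it has a Borel selection \cite[Section 12.1]{SV}.

If the model is well posed, the law is thus weakly continuous in $x$, and conditioning gives the Markov property. There are no fixed jump times, so the semigroup preserves $C_b(\R^d)$. By \eqref{eq:max} it is a strongly continuous semigroup on $C_0(\R^d)$.
\end{proof}

The \emph{rank} $k$ of a model is the dimension of the span of the normals of its hyperplanes. We identify this span with $\R^k$ and write $Z$ for the orthogonal projection of $X$ onto it. The cells are cylinders over cells in $\R^k$, and $(Z,A)$ is a solution for the projected L\'evy processes. Conditions (H1) and (H2) are inherited by projections.

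A model is \emph{conical} if all its hyperplanes contain the origin. The \emph{tangent model} at $z\in\R^k$ keeps only the hyperplanes through $z$. Each of its cells agrees near $z$ with one original cell, and receives the L\'evy process of that cell. After a translation, a tangent model is conical.

\begin{lemma}\label{lem:loc}
Let $K\subset\R^k$ be compact, and suppose that the tangent models at all points of $K$ are well posed. Then the law of a solution stopped when $Z$ first leaves $K$ is unique, and is a Borel function of the starting point.
\end{lemma}

\begin{proof}
Cover $K$ by finitely many balls $B(z_l,\rho_l)$, $z_l\in K$, such that $B(z_l,2\rho_l)$ meets only hyperplanes through $z_l$. Suppose that $Z_0\in B(z_l,\rho_l)$, and stop when $Z$ leaves $B(z_l,2\rho_l)$. By pasting, the stopped process extends to a solution of the tangent model at $z_l$. Its law is therefore determined. Condition at the exit time, and repeat as long as the exit point lies in $K$. Each round moves $Z$ by at least $\min_l\rho_l$, so only finitely many rounds occur in bounded time.
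\end{proof}

\subsection{Estimates at small scales}\label{sec:est}
In this subsection every $\xi^i$ satisfies (H1) and (H2), with a common $\alpha$. A radius is called \emph{small} if it lies below a threshold that depends only on the model. We lower this threshold finitely many times. All estimates hold for every solution.

By (H1), for small $r$,
\begin{equation}\label{eq:lower}
\re\Psi_i(v)\ge c\,(r|v|)^\alpha h_i(r)\qquad\text{for }|v|\ge1/r.
\end{equation}
In particular $h_i(0+)=\infty$, and
\begin{equation}\label{eq:scal}
h_i(s)\le C(r/s)^\alpha h_i(r)\qquad\text{for small }r\le s.
\end{equation}

\begin{lemma}\label{lem:exit}
Let $r$ be small, $|\theta|=1$ and $y\in\R^d$. Let $\sigma$ be a stopping time such that $|\theta\cdot(X_t-y)|\le r$ for $t<\sigma$. Then $\E[\sigma]<\infty$ and
\begin{equation}\label{eq:exit}
\E[\Lambda^r_\sigma]\le C\,\P(X_\sigma\ne y).
\end{equation}
Moreover, for small $s\ge r$,
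\begin{equation}\label{eq:over}
\P\Bigl(\sup_{t\le\sigma}|X_t-X_0|\ge s\Bigr)\le C(r/s)^\alpha\,\P(X_\sigma\ne y).
\end{equation}
\end{lemma}

\begin{proof}
Put $u=\varepsilon\theta/r$ and $g(z)=1-\cos(u\cdot(z-y))$. For $|\theta\cdot(z-y)|\le r$,
\[
L_ig(z)=\re\bigl(\Psi_i(u)e^{\ii u\cdot(z-y)}\bigr)\ge\re\Psi_i(u)-\varepsilon|\Psi_i(u)|.
\]
By \eqref{eq:lower} at scale $r/\varepsilon$, we can fix $\varepsilon\in(0,1)$ so that the right side is at least $ch_i(r/\varepsilon)\ge c'h_i(r)$ for small $r$. Thus $c'\E[\Lambda^r_{\sigma\wedge t}]\le\E[g(X_{\sigma\wedge t})]\le2$, and $\sigma$ is integrable. Letting $t\to\infty$ and using $g(y)=0$ gives \eqref{eq:exit}. Combining it with \eqref{eq:max} and \eqref{eq:scal} gives \eqref{eq:over}.
\end{proof}

The next lemma shows that a solution can be steered towards any point, whatever interfaces lie on the way.

\begin{lemma}\label{lem:steer}
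For $\varepsilon\in(0,1)$ there is $c(\varepsilon)>0$ with the following property. If $r$ is small and $|x-y|\le r$, then with probability at least $c(\varepsilon)$ a solution started at $x$ enters $B(y,\varepsilon r)$ before it leaves $B(y,|x-y|+\varepsilon r)$.
\end{lemma}

\begin{proof}
Let $\delta$ be small, $|\theta|=1$ and $\tau=\inf\{t:|\theta\cdot(X_t-x)|\ge\delta\}$. We first find constants $c>0$ and $b>1$ such that
\begin{equation}\label{eq:step}
\P\Bigl(\theta\cdot(X_\tau-x)\ge\delta,\ \sup_{t\le\tau}|X_t-x|\le b\delta\Bigr)\ge c.
\end{equation}
Consider the real L\'evy process $\zeta_t=\theta\cdot\xi^i_{t/h_i(\delta)}/\delta$, with L\'evy measure $\pi$. By \eqref{eq:lower} and Fourier inversion, $\zeta_1$ has a density bounded by $C$. Together with (H2), this gives $c_0\in(0,1)$ with $\P(\zeta_1>c_0)\ge2c_0$, uniformly in $i$, $\theta$ and small $\delta$. By \eqref{eq:scal} we can fix $K$ such that $\pi(|v|>K)\le c_0$ for small $\delta$.

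Let $\zeta'$ be $\zeta$ with its jumps of size greater than $K$ removed. Then $\P(\zeta'_1>c_0)\ge c_0$, so $\log\E[e^{\lambda\zeta'_1}]\ge\lambda c_0+\log c_0\ge1$ for a fixed large $\lambda$. Choose a non-decreasing $\varphi\in C_b^2(\R)$ with $\varphi(v)=e^{\lambda v}$ for $v\le K+1$. At any $v\in[-1,1]$, the generator of $\zeta$ applied to $\varphi$ is at least
\[
e^{\lambda v}\bigl(\log\E[e^{\lambda\zeta'_1}]-c_0\bigr)\ge0.
\]
This holds for every $i$. Hence $\varphi(\theta\cdot(X_{t\wedge\tau}-x)/\delta)$ is a submartingale, and
\[
1\le e^{-\lambda}+\|\varphi\|_\infty\,\P\bigl(\theta\cdot(X_\tau-x)\ge\delta\bigr).
\]
Now \eqref{eq:step} follows from \eqref{eq:over} by taking $b$ large.

Put $\delta=\varepsilon r/b^2$. While the current distance $D$ to $y$ is at least $\varepsilon r$, apply \eqref{eq:step} with $\theta$ pointing to $y$. During a successful step the distance stays below $D+\varepsilon r$. After it, the squared distance is at most
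\[
D^2-2\delta D+b^2\delta^2\le D^2-\delta D\le(D-\delta/2)^2 .
\]
So at most $2b^2/\varepsilon+1$ consecutive successful steps are needed.
\end{proof}

\begin{lemma}\label{lem:minor}
There are $\eta,c\in(0,1)$ with the following property. Let $r$ be small and $B(y,r)\subset D_i$. Then there are a time $t\ge c/h_i(r)$ and a probability measure $\nu$ on $B(y,r)$ such that every solution started in $B(y,\eta r)$ satisfies
\[
\P\bigl(X_t\in\cdot\,,\ X_s\in B(y,r)\text{ for all }s\le t\bigr)\ge c\,\nu .
\]
\end{lemma}

\begin{proof}
Until it leaves the ball, $X$ moves as $\xi^i$. Let $K\ge1$, $\rho=r/(4K)$ and $\zeta_s=\xi^i_{s/h_i(\rho)}/\rho$. The constants below do not depend on $K$. By \eqref{eq:lower}, $\zeta_1$ has a density $f$ with $\|f\|_\infty+\|\nabla f\|_\infty\le C$. By \eqref{eq:max} and \eqref{eq:scal},
\[
\P\Bigl(\sup_{s\le2}|\zeta_s|\ge K'\Bigr)\le C(K')^{-\alpha},\qquad1\le K'\le K .
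\]
For large $K$, the Lipschitz density $f*f$ thus gives mass at least $1/2$ to a ball of fixed radius. Hence $f*f\ge2c_1$ on some ball $B(v,2\eta_1)$, with constants $c_1,\eta_1\in(0,1)$.

Let $q\le f$ be the density of $\zeta_1$ on the event $\{\sup_{s\le1}|\zeta_s|<K\}$. Then
\[
f*f-q*q=(f-q)*(f+q)\le CK^{-\alpha}.
\]
Fix $K$ so that this is at most $c_1$. On the event $\{\sup_{s\le2}|\zeta_s|<2K\}$, the variable $\zeta_2$ then has density at least $c_1$ on $B(v,2\eta_1)$. The claim follows with $t=2/h_i(\rho)$, $\eta=\eta_1/(4K)$, and $\nu$ uniform on $B(y+\rho v,\eta_1\rho)$.
\end{proof}

\section{Crossing a single interface}\label{sec:one}
In this section $\xi^\pm$ are arbitrary. We write $u=(u_1,u')$ and $y=(y_1,y')$.

\subsection{Sufficient condition}
Fix $\lambda>0$ and define measures on $\R^d\setminus\{0\}$ by
\[
n_\pm(dy)=\int_0^\infty t^{-1}e^{-\lambda t}\,\P(\xi^\pm_t\in dy)\,dt .
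\]
They integrate $1\wedge|y|$, because $\E[1\wedge|\xi^\pm_t|]\le C\sqrt t$. Put
\begin{align*}
F_+(u)&=\exp\int_{y_1\ge0}(e^{\ii u\cdot y}-1)\,n_+(dy),&
G_+(u)&=\exp\int_{y_1<0}(e^{\ii u\cdot y}-1)\,n_+(dy),\\
F_-(u)&=\exp\int_{y_1>0}(e^{\ii u\cdot y}-1)\,n_-(dy),&
G_-(u)&=\exp\int_{y_1\le0}(e^{\ii u\cdot y}-1)\,n_-(dy).
\end{align*}
These are characteristic functions of infinitely divisible laws, and Frullani's integral gives $F_\pm G_\pm=\lambda/(\lambda+\Psi_\pm)$. For fixed $u'$, the $F_\pm$ extend to $\im u_1\ge0$ and the $G_\pm$ to $\im u_1\le0$. The extensions are continuous, analytic in the interior, free of zeros and bounded by $1$.

\begin{lemma}\label{lem:WH}
Let $F$ be one of the four factors and fix $u'$. There is $C=C(u',\lambda)$ such that, on the half-plane where $F$ is defined,
\[
C^{-1}\le\Bigl|\frac{F(u_1,u')}{F(u_1,0)}\Bigr|\le C,\qquad\frac1{|F(u_1,u')|}\le C(1+|u_1|).
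\]
\end{lemma}

\begin{proof}
The ratio is the exponential of an integral of $e^{\ii u_1y_1}(e^{\ii u'\cdot y'}-1)$. This integrand is bounded in modulus by $2\wedge|u'||y|$, which proves the first claim. It remains to prove the second for $u'=0$, and by symmetry we may take $F=F_\pm$.

If the first coordinate of $\xi^\pm$ is zero or compound Poisson, then $n_\pm(y_1\ne0)<\infty$ and $1/F(\cdot,0)$ is bounded. Otherwise Fristedt's formula \cite[Chapter VI]{Ber} gives $F(u_1,0)=\kappa(\lambda,0)/\kappa(\lambda,-\ii u_1)$, where $\kappa$ is the Laplace exponent of the ascending ladder process of that coordinate. Since $\kappa(\lambda,\cdot)$ is a Bernstein function, it grows at most linearly in the right half-plane.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}: sufficiency]
Existence is given by Proposition \ref{prop:exist}. For a solution started at $x$, let
\[
\mu_\pm(dy)=\E\int_0^\infty\lambda e^{-\lambda t}\ind{X_t\in dy}\,dA^\pm_t .
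\]
The measure $\mu_\pm$ is carried by $\overline D_\pm$. Apply Definition \ref{def:sol}(i) to $e^{\ii u\cdot y}$ and integrate against $\lambda e^{-\lambda t}dt$. With hats denoting Fourier transforms, the result is
\[
(\lambda+\Psi_+)\hat\mu_++(\lambda+\Psi_-)\hat\mu_-=\lambda e^{\ii u\cdot x}.
\]
Multiplication by $F_-G_+/\lambda$ turns this into
\begin{equation}\label{eq:WH}
\frac{F_-}{F_+}\,\hat\mu_++\frac{G_+}{G_-}\,\hat\mu_-=e^{\ii u\cdot x}F_-G_+=:\hat\rho ,
\end{equation}
where $\rho$ is a probability measure that does not depend on the solution.

By Rogozin's criterion \cite[Chapter VI]{Ber}, a real L\'evy process $\zeta$ enters $(0,\infty)$ immediately if and only if $\int_0^1t^{-1}\P(\zeta_t>0)\,dt=\infty$. Thus (R) means that
\begin{equation}\label{eq:R}
n_-(y_1>0)=\infty\qquad\text{or}\qquad n_+(y_1<0)=\infty .
\end{equation}
An infinitely divisible law with infinite L\'evy measure has no atoms \cite[Theorem 27.4]{Sato}. Applying this to first coordinates gives $\rho(\Gamma)=0$. Write $\rho=\rho_++\rho_-$ with $\rho_\pm$ carried by $D_\pm$. Then $\hat\rho_\pm(\pm\ii v,u')\to0$ as $v\to\infty$.

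Fix $u'$ and define a function of $u_1$ by
\[
\Phi=\frac{F_-}{F_+}\hat\mu_+-\hat\rho_+\quad\text{for }\im u_1\ge0,\qquad
\Phi=\hat\rho_--\frac{G_+}{G_-}\hat\mu_-\quad\text{for }\im u_1\le0 .
\]
The two expressions agree on the real line by \eqref{eq:WH}, so $\Phi$ is entire by Morera's theorem. By Lemma \ref{lem:WH} it grows at most linearly, and hence is affine. In the first case of \eqref{eq:R}, $F_-(\ii v,u')\to0$, so $\Phi(\ii v)=o(v)$. In the second case, $G_+(-\ii v,u')\to0$, so $\Phi(-\ii v)=o(v)$. Thus $\Phi$ is a constant $\phi(u')$, and
\[
\phi(u')=\lim_{v\to\infty}\Bigl(\frac{F_-}{F_+}\hat\mu_+\Bigr)(\ii v,u')=-\lim_{v\to\infty}\Bigl(\frac{G_+}{G_-}\hat\mu_-\Bigr)(-\ii v,u').
\]
For $u'=0$ both expressions in parentheses are non-negative, so $\phi(0)=0$. For general $u'$ we have $|\hat\mu_+(\ii v,u')|\le\hat\mu_+(\ii v,0)$, and Lemma \ref{lem:WH} gives $|\phi(u')|\le C\phi(0)=0$. Therefore
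\begin{equation}\label{eq:resolvent}
\int_0^\infty\lambda e^{-\lambda t}\,\E[e^{\ii u\cdot X_t}]\,dt=\hat\mu_++\hat\mu_-=\frac{F_+}{F_-}\,\hat\rho_++\frac{G_-}{G_+}\,\hat\rho_- .
\end{equation}

Since $\lambda$ is arbitrary and $X$ is right-continuous, the law $P_t(x,\cdot)$ of $X_t$ is the same for all solutions started at $x$. By conditioning, every solution $X$ is a Markov process with transition function $P_t$, so the law of $X$ is unique. Adding coordinates preserves (R), so the law of $(X,A)$ is unique too.
\end{proof}

\subsection{Necessary condition}
\begin{proof}[Proof of Theorem \ref{thm:1}: necessity]
Suppose that (R) fails. By Blumenthal's zero-one law, the exit times of $\xi^+$ from $\overline D_+$ and of $\xi^-$ from $\overline D_-$ are almost surely positive. Start at the origin, follow $\xi^+$ with $A^+_t=t$ until it leaves $\overline D_+$, and continue by pasting. This gives a solution for which $A^-$ vanishes on an initial interval. Exchanging the signs gives a solution for which $A^+$ does. The two laws are different.
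\end{proof}

\section{Entrance from a corner}\label{sec:corner}
Call a conical model \emph{admissible} if the projections of its L\'evy processes onto $\R^k$ satisfy (H1) and (H2). This class is closed under adding coordinates. We prove by induction on the rank that admissible models are well posed.

Fix an admissible model of rank $k\ge1$. The results of Section \ref{sec:est} apply to $Z$, and from now on cells, balls, $h_i$ and $\Lambda^r$ refer to the projected model in $\R^k$. Put
\[
T=\inf\{t\ge0:Z_t=0\},\qquad\tau_r=\inf\{t\ge0:|Z_t|\ge r\}.
\]
The cells are open cones. So we can fix $\varepsilon_1\in(0,1)$ and points $y_i$ with $|y_i|=2$ such that, for all $r>0$,
\begin{equation}\label{eq:ball}
B(ry_i,\varepsilon_1r)\subset D_i\cap\{r<|z|<3r\}.
\end{equation}
For $\delta>0$, the \emph{$\delta$-departures} are the time intervals from $s_n$ to $t_n$, where
\[
s_1=T,\qquad t_n=\inf\{t\ge s_n:|Z_t|\ge\delta\},\qquad s_{n+1}=\inf\{t\ge t_n:Z_t=0\}.
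\]
Since $Z$ is c\`adl\`ag, $s_n\to\infty$.

\subsection{Time spent at the corner}
\begin{lemma}\label{lem:zero}
Every solution satisfies $\int_0^\infty\ind{Z_s=0}\,ds=0$ almost surely.
\end{lemma}

\begin{proof}
Fix $i$ and $t$. For small $r$, let $N$ be the number of $5r$-departures that begin by time $t$. By Lemma \ref{lem:exit}, the conditional expected increase of $A^i$ over such a departure, or over its part after time $t$, is at most $C/h_i(r)$. By Lemmas \ref{lem:steer} and \ref{lem:minor}, the conditional expected time that a departure spends in the ball \eqref{eq:ball} is at least $c/h_i(r)$. Therefore
\[
\E\int_0^t\ind{Z_s=0}\,dA^i_s\le\frac{C\,\E[N]}{h_i(r)}\le C'\,\E\int_0^t\ind{r<|Z_s|<3r}\,ds+\frac{C'}{h_i(r)} .
\]
The right side tends to $0$ as $r\to0$.
\end{proof}

\subsection{Overshoots of the killed process}
From here until Proposition \ref{prop:conical}, let $k\ge2$ and assume that admissible models of smaller rank are well posed. This applies to the tangent model at every $z\ne0$. By Lemma \ref{lem:loc}, the law of a solution is unique until $Z$ leaves $\{1/n\le|z|\le n\}$. By quasi-left-continuity these exit times increase to $T$, and the law of the solution stopped at $T$ is unique. We write $\P_z$ for the law of $(Z,A)$ started at $z$ and stopped at $T$.

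\begin{lemma}\label{lem:chain}
Let $\varepsilon\in(0,1)$, let $r$ be small, and let $z,y$ lie in the annulus $\{\varepsilon r\le|\cdot|\le r\}$. With $\P_z$-probability at least $c(\varepsilon)>0$, the process $Z$ enters $B(y,\varepsilon r)$ before $\tau_{2r}\wedge T$.
\end{lemma}

\begin{proof}
Since $k\ge2$, we can join $z$ to $y$ by a chain of at most $C(\varepsilon)$ points in the annulus, with spacing at most $\varepsilon r/8$. Use Lemma \ref{lem:steer} to come within $\varepsilon r/8$ of each point in turn. The path then stays within $3\varepsilon r/8$ of the annulus.
\end{proof}

By \eqref{eq:over} with $y=0$ and $\sigma=\tau_r\wedge T$, we can fix $K_0\ge3$ such that, for small $r$ and $|z|<r$,
\begin{equation}\label{eq:half}
\P_z\bigl(\tau_r<T,\ |Z_{\tau_r}|\le K_0r\bigr)\ge\tfrac12\,\P_z(\tau_r<T).
\end{equation}
Fix $a>0$ such that $2K_0a$ is small, and define
\[
p(z)=\P_z(\tau_a<T).
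\]
Then $p(0)=0$, and $p=1$ outside $B(0,a)$. By conditioning, $p(z)\ge\E_z[p(Z_\sigma)]$ for finite stopping times $\sigma\le T$, with equality if $\sigma\le\tau_a\wedge T$. For $0<r\le a$ put
\[
m(r)=\inf_{r\le|z|\le K_0r}p(z),\qquad M(r)=\sup_{|z|\le2r}p(z),\qquad Q(r)=\sup_{r\le s\le a}\frac{M(s)}{m(s)} .
\]
Lemma \ref{lem:chain} gives
\begin{equation}\label{eq:mm}
m(r)\ge c(K)\,m(s)\qquad\text{if }1/K\le r/s\le K .
\end{equation}
As $m(a)=1$, it follows that $p>0$ away from the origin and that $Q(r)<\infty$.

The next estimate controls the overshoots. For $\alpha_i$-stable pieces it says that the escape probability $m(r)$ vanishes more slowly than every $r^{\alpha_i}$, by a power of $r$.

\begin{proposition}\label{prop:gap}
There is $\gamma\in(0,\alpha]$ such that, for all $i$ and $0<r\le s\le a$,
\[
h_i(s)\,m(s)\le C(r/s)^\gamma\,h_i(r)\,m(r).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:mm} we may assume that $s\ge2K_0r$. Apply Lemma \ref{lem:chain}, and then Lemma \ref{lem:minor} in the ball \eqref{eq:ball} at scale $\rho\le a$. This gives
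\begin{equation}\label{eq:gain}
\E_z\bigl[A^i_{\tau_{2K_0\rho}\wedge T}\bigr]\ge c/h_i(\rho)\qquad\text{for }\rho\le|z|\le K_0\rho .
\end{equation}
Fix $y$ with $r\le|y|\le K_0r$, and put $g(\rho)=\E_y[A^i_{\tau_\rho\wedge T}]$. For $|y|<\rho\le a$, \eqref{eq:exit} gives
\begin{equation}\label{eq:gP}
h_i(\rho)\,g(\rho)\le C\,\P_y(\tau_\rho<T).
\end{equation}
Condition at $\tau_\rho$, and use \eqref{eq:half}, \eqref{eq:gain} and then \eqref{eq:gP}:
\[
g(2K_0\rho)\ge g(\rho)+c\,\P_y(\tau_\rho<T)/h_i(\rho)\ge(1+c')\,g(\rho).
\]
By \eqref{eq:gain} we also have $g(2K_0r)\ge c/h_i(r)$. Iteration yields $g(s)\ge c(s/r)^\gamma/h_i(r)$ for some $\gamma\in(0,\alpha]$.

On the other hand, \eqref{eq:half} gives $p(y)\ge\frac12\P_y(\tau_s<T)\,m(s)$. With \eqref{eq:gP} we obtain
\[
p(y)\ge c\,h_i(s)\,g(s)\,m(s)\ge c'(s/r)^\gamma\,\frac{h_i(s)\,m(s)}{h_i(r)}.
\]
Take the infimum over $y$.
\end{proof}

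\begin{lemma}\label{lem:tail}
Let $|z|\le r$, $K\ge2$ and $Kr\le a$. For every finite stopping time $\sigma\le T$,
\[
\E_z\bigl[p(Z_\sigma);\,|Z_\sigma|\ge Kr\bigr]\le CK^{-\gamma}\,Q(r)\,m(r)\,\E_z[\Lambda^r_\sigma].
\]
\end{lemma}

\begin{proof}
Let $s$ run through the numbers $2^jKr\le a$, $j\ge0$. The largest of them has $M(s)=1$, so $p(y)\ind{|y|\ge Kr}\le\sum_sM(s)\ind{|y|\ge s}$. By \eqref{eq:max} and Proposition \ref{prop:gap},
\[
\P_z(|Z_\sigma|\ge s)\le C\,\E_z[\Lambda^s_\sigma]\le C'(r/s)^\gamma\,\frac{m(r)}{m(s)}\,\E_z[\Lambda^r_\sigma].
\]
Multiply by $M(s)$ and sum over $s$.
\end{proof}

\subsection{A Harnack inequality and a ratio limit theorem}
The following lemma is used twice, first near a point other than the corner and then at the corner.

\begin{lemma}\label{lem:osc}
Let $S_0\supset S_1\supset\cdots$ be Borel sets, and let $w\ge0$ be a Borel function with $w\le1$ on $S_0$. For each $n\ge1$ let $\nu_n$ be a probability measure on $S_{n-1}$. Suppose that for all $n\ge1$ and $x\in S_n$ there is a probability measure $\mu$ with $w(x)=\int w\,d\mu$ and
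\[
\mu\ge c\,\nu_n,\qquad\mu(S_{n-j}^c)\le CN^{-\gamma j}\quad(1\le j\le n),\qquad\int_{S_0^c}w\,d\mu\le CN^{-\gamma n}.
\]
If $N$ is large enough in terms of $c$, $C$ and $\gamma$, then $\osc_{S_n}w\le(1-c/2)^n$ for all $n$.
\end{lemma}

\begin{proof}
Put $\vartheta=1-c/2\ge1/2$ and argue by induction. Let $J$ be the smallest closed interval containing $w(S_{n-1})$. The distance from $w(y)$ to $J$ is at most $\vartheta^{n-j-1}$ for $y\in S_{n-j-1}\setminus S_{n-j}$, $1\le j<n$. It is at most $1+w(y)$ for $y\notin S_0$. The measure $\mu-c\nu_n$ is non-negative and has mass $1-c$. So for $x\in S_n$, the number $w(x)-c\int w\,d\nu_n$ lies within $2C\sum_{j=1}^nN^{-\gamma j}\vartheta^{n-j-1}$ of the interval $(1-c)J$. Hence
\[
\osc_{S_n}w\le\vartheta^{n-1}\Bigl(1-c+4C\sum_{j\ge1}(2N^{-\gamma})^j\Bigr),
\]
which is at most $\vartheta^n$ for large $N$.
\end{proof}

\begin{proposition}[Harnack inequality for $p$]\label{prop:harnack}
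The function $Q$ is bounded on $(0,a]$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:tail} with $\sigma=\tau_r\wedge T$, for which $\E_z[\Lambda^r_\sigma]\le C$. We can then fix $K\ge2$ such that, for all $r\le a/(4K)$,
\begin{equation}\label{eq:H1}
M(r)\le\sup_{r\le|y|\le Kr}p(y)+\tfrac14Q(r)m(r).
\end{equation}
Fix such an $r$, and $y$ with $r\le|y|\le Kr$. On $B(0,4Kr)$ we have $p\le M(2Kr)\le C_1Q(r)m(r)$, by \eqref{eq:mm}. We check the assumptions of Lemma \ref{lem:osc} for
\[
w=\frac p{C_1Q(r)m(r)},\qquad S_n=B(y,\rho_n),\qquad\rho_n=N^{-n}r/2,\qquad N\ge8,
\]
with constants that do not depend on $r$, $y$ or $N$.

Let $n\ge1$ and $x\in S_n$. A comparison of volumes shows that $S_n$ contains a ball $B(y',\varepsilon_2\rho_n)$ that meets no hyperplane, where $\varepsilon_2$ depends only on the model. Let $t$ and $\nu_n$ be given by Lemma \ref{lem:minor} for this ball. Let $\sigma$ be the minimum of two times: the exit time from $B(y,4\rho_n)$, and $t$ plus the entrance time into $B(y',\eta\varepsilon_2\rho_n)$. Let $\mu$ be the law of $Z_\sigma$ under $\P_x$.

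Since $\sigma\le\tau_a\wedge T$, we have $w(x)=\int w\,d\mu$. Lemmas \ref{lem:steer} and \ref{lem:minor} give $\mu\ge c\nu_n$, and \eqref{eq:over} gives $\mu(S^c_{n-j})\le CN^{-\alpha j}$. Finally, Lemma \ref{lem:tail} at scale $2Kr$, followed by \eqref{eq:scal} and \eqref{eq:exit}, gives
\[
\int_{S_0^c}w\,d\mu\le\mu(S_0^c)+C\,\E_x[\Lambda^{2Kr}_\sigma]\le C'N^{-\alpha n}.
\]

By Lemma \ref{lem:osc} we can fix $N$ and $n$, independently of $r$ and $y$, such that $\osc_{S_n}p\le\frac14Q(r)m(r)$. Lemma \ref{lem:chain} gives $m(r)\ge c\inf_{S_n}p$. Thus $p(y)\le Cm(r)+\frac14Q(r)m(r)$, and \eqref{eq:H1} yields
\[
M(r)/m(r)\le C+\tfrac12Q(r).
\]
By \eqref{eq:mm} this also holds for $a/(4K)\le r\le a$, with a larger $C$. Since $Q$ is non-increasing, it follows that $Q(r)\le C+\frac12Q(r)$. As $Q(r)$ is finite, $Q(r)\le2C$.
\end{proof}

For a Borel function $f\colon\R^k\to[0,1]$ put $p_f(z)=\E_z[f(Z_{\tau_a});\,\tau_a<T]$.

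\begin{proposition}[Ratio limit]\label{prop:ratio}
The limit $\ell_a(f)=\lim_{z\to0}p_f(z)/p(z)$ exists.
\end{proposition}

\begin{proof}
We apply Lemma \ref{lem:osc} on $\R^k\setminus\{0\}$ to $w=p_f/p\in[0,1]$ and $S_n=\{0<|z|<N^{-n}a\}$, where $N\ge4K_0$.

Let $n\ge1$, $\rho=N^{-n}a$, $x\in S_n$ and $q=\P_x(\tau_\rho<T)$. Fix a cell $i$, and let $t$ and $\nu_n$ be given by Lemma \ref{lem:minor} for $B(\rho y_i,\varepsilon_1\rho)$. This ball lies in $S_{n-1}$, and $p\ge m(\rho)$ on it. Let $\sigma$ be the minimum of $\tau_{2K_0\rho}\wedge T$ and of $t$ plus the entrance time into $B(\rho y_i,\eta\varepsilon_1\rho)$. By \eqref{eq:half} and Lemmas \ref{lem:chain} and \ref{lem:minor},
\begin{equation}\label{eq:doeblin}
\P_x(Z_\sigma\in\cdot\,)\ge c\,q\,\nu_n .
\end{equation}
If $Z_\sigma\ne0$, then $\tau_\rho\le\sigma<T$. Hence $\P_x(Z_\sigma\ne0)\le q$, and \eqref{eq:exit} gives $\E_x[\Lambda^{2K_0\rho}_\sigma]\le Cq$. Lemma \ref{lem:tail}, Proposition \ref{prop:harnack} and \eqref{eq:mm} now show that
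\begin{equation}\label{eq:tail2}
\E_x\bigl[p(Z_\sigma);\,|Z_\sigma|\ge s\bigr]\le C(\rho/s)^\gamma\,q\,m(\rho),\qquad4K_0\rho\le s\le a .
\end{equation}
Also $p\le M(2K_0\rho)\le Cm(\rho)$ on $B(0,4K_0\rho)$. Since $p(x)=\E_x[p(Z_\sigma)]$, these bounds give
\[
c\,q\,m(\rho)\le p(x)\le C\,q\,m(\rho).
\]

Define the probability measure $\mu(dz)=p(z)\,\P_x(Z_\sigma\in dz)/p(x)$. As $p_f(x)=\E_x[p_f(Z_\sigma)]$, we have $w(x)=\int w\,d\mu$. By \eqref{eq:doeblin}, $\mu\ge c\nu_n$. By \eqref{eq:tail2}, $\mu(S_{n-j}^c)\le CN^{-\gamma j}$ for $1\le j\le n$. The last assumption of Lemma \ref{lem:osc} follows because $w\le1$. The constants do not depend on $N$, so $\osc_{S_n}w\to0$ for large $N$.
\end{proof}

\subsection{Uniqueness}
\begin{proposition}\label{prop:exitlaw}
Every solution with $Z_0=0$ satisfies $\E[f(Z_{\tau_a})]=\ell_a(f)$.
\end{proposition}

\begin{proof}
Consider the $\delta$-departures with $\delta<a$. The time $\tau_a$ is finite and lies in exactly one interval $[t_n,s_{n+1})$. Conditioning at $t_n$ gives
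\[
\E[f(Z_{\tau_a})]=\E\sum_n\ind{s_n<\tau_a}\,p_f(Z_{t_n}),\qquad1=\E\sum_n\ind{s_n<\tau_a}\,p(Z_{t_n}).
\]
For every $r>0$ it follows that
\[
\bigl|\E[f(Z_{\tau_a})]-\ell_a(f)\bigr|\le\sup_{0<|z|<r}\Bigl|\frac{p_f(z)}{p(z)}-\ell_a(f)\Bigr|+\sum_n\P\bigl(s_n<\tau_a,\ |Z_{t_n}|\ge r\bigr).
\]
Condition at $s_n$ and apply \eqref{eq:max}. The last sum is then at most
\[
C\max_ih_i(r)\;\E\int_0^{\tau_a}\ind{|Z_s|<\delta}\,ds .
\]
This tends to $0$ as $\delta\to0$, by Lemma \ref{lem:zero} and $\E[\tau_a]<\infty$. Now let $r\to0$ and use Proposition \ref{prop:ratio}.
\end{proof}

\begin{proposition}\label{prop:conical}
Every admissible model is well posed.
\end{proposition}

\begin{proof}
In rank $0$, $X$ is a L\'evy process. In rank $1$ there is one hyperplane. There (H2) and Blumenthal's zero-one law give (R), so Theorem \ref{thm:1} applies.

Let $k\ge2$, and assume the claim for smaller ranks. It suffices to determine the law of $X$. This law is unique up to $T$, so by conditioning we may assume that $Z_0=0$.

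For small $\delta$, let $J_\delta=\bigcup_n(s_n,t_n]$ be the union of the $\delta$-departures. This set is predictable. We delete it by setting
\[
Y^\delta_t=X_0+\int_0^{\beta_\delta(t)}\ind{s\notin J_\delta}\,dX_s,\qquad
\beta_\delta(t)=\inf\Bigl\{v:\int_0^v\ind{s\notin J_\delta}\,ds>t\Bigr\}.
\]
Thus $Y^\delta$ is the concatenation of the increments of $X$ over the intervals $[t_n,s_{n+1}]$. Given $\mathcal F_{s_n}$, the law of $Z_{t_n}$ is determined by Proposition \ref{prop:exitlaw} with $a=\delta$. Given $\mathcal F_{t_n}$, the increments over $[t_n,s_{n+1}]$ are those of a solution stopped at $T$. Their law is unique, and it depends only on $Z_{t_n}$, because the model is invariant under translations orthogonal to $\R^k$. So the pieces form an i.i.d.\ sequence with a determined law, ended at the first piece of infinite length if there is one. In particular $\beta_\delta(t)<\infty$, and the law of $Y^\delta$ is the same for all solutions with the given starting point.

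By Lemma \ref{lem:zero}, the Lebesgue measure of $J_\delta\cap[0,t]$ tends to $0$ as $\delta\to0$, almost surely and in mean. Hence $t\le\beta_\delta(t)\to t$. Split $X$ into a drift, a square integrable martingale, and the sum of its jumps of size greater than $1$. The rate of the drift, the rate of the predictable quadratic variation and the rate of large jumps are all bounded. Therefore $\int_0^\cdot\mathbf 1_{J_\delta}\,dX\to0$ in probability, uniformly on bounded intervals. By right-continuity, $Y^\delta_t\to X_t$ in probability for each $t$. This determines the finite-dimensional distributions of $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
After a translation, every tangent model is admissible, and hence well posed. Lemma \ref{lem:loc}, applied to large closed balls, gives uniqueness. Existence and the Feller property follow from Proposition \ref{prop:exist}.

For $x\in\Gamma$, let $F_x$ be the intersection of the hyperplanes through $x$, and let $U_x$ be a ball around $x$ that meets no other hyperplane. Condition at a rational time at which $X\in U_x$. Until it leaves $U_x$, the process is a stopped solution of the tangent model at $x$. By Lemma \ref{lem:zero}, it spends zero time in $F_x$ during this interval. Such intervals cover all continuity times $t>0$ with $X_t\in U_x$, so $X$ spends zero time in $F_x\cap U_x$. There are only finitely many different sets $F_x$, so countably many of the sets $F_x\cap U_x$ cover $\Gamma$. Hence $X$ spends zero time in $\Gamma$.

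It follows that $A^i_t=\int_0^t\ind{\iota(X_s)=i}\,ds$, so $X$ solves the martingale problem for \eqref{eq:L}. Conversely, every solution of that problem satisfies Definition \ref{def:sol}.
\end{proof}

\end{document}
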